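\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{examples}[subsection]{Examples}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
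\newcommand{\THH}{\mathsf{THH}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\mm}{/\!\!/}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}

\title{Singularities and the stability of Loday constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which commutative algebras have Loday constructions that depend only on the suspension of the indexing space. With coefficients in its residue field, a Noetherian local algebra is stable if and only if it is a complete intersection whose equations lie in the Frobenius power of the maximal ideal. Without coefficients, the torus homology of a flat algebra of finite type splits if and only if the algebra is a local complete intersection whose K\"ahler differentials admit a connection. In characteristic zero stability is therefore equivalent to smoothness, whereas in positive characteristic there are stable normal singularities. We also prove that $ku$, $ko$ and $\tmf$ are not stable.
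\end{abstract}

\maketitle

\section{Introduction}

A commutative $R$-algebra spectrum $A$ can be tensored with any space $X$. The result is the Loday construction $\cL_X^R(A)$. For pointed $X$ there is a variant $\cL_X^R(A;C)$ with coefficients in a commutative $A$-algebra $C$. The circle yields topological Hochschild homology. The torus $T^m$ yields its $m$-fold iterate, which receives the iterated trace map
\[ K(K(\cdots K(A)\cdots)) \ra \cL^S_{T^m}(A) \]
and is for that reason a tool in the study of redshift.

Loday constructions on spheres are iterated bar constructions and can often be calculated. Tori are much harder. After one suspension, however, $T^m$ agrees with the bouquet
\[ W^m = \bigvee_{\varnothing \neq U \subset \{1,\ldots,m\}} S^{|U|}, \]
and one may hope that Loday constructions do not see the difference. For $H\F_p$ the homotopy groups do agree, by work of Veen \cite{veen} for small $m$ and of Zha \cite{zha} for all $m$ and odd $p$. Lindenstrauss and Richter \cite{lr} call $A$ \emph{stable} if $\cL_X^R(A)$ depends only on $\Sigma X$, and they ask which $A$ have this property.

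The answers in the literature are lists of examples. Smooth algebras \cite{dt}, commutative Hopf algebras \cite{bry,hklrz}, regular quotients, Thom spectra of infinite loop maps, $KU$ and $KO$ \cite{lr} are stable. Dundas and Tenti \cite{dt} discovered that $\Q[t]/t^2$ is not. This was extended in \cite{lr,hklrz} to $\Q[t]/t^d$ for $d \geq 2$ and to $\F_p[t]/t^d$ for $2 \leq d < p$. We replace these lists, for Noetherian algebras, by necessary and sufficient conditions.

With coefficients in a field the answer is complete. Let $A$ be a Noetherian local $k$-algebra with residue field $k$, and write its completion as $k[[x_1,\ldots,x_n]]/I$ with $n$ minimal. We prove in Theorem \ref{thm:residue} that
\begin{quote}
\emph{$(k,A,k)$ is stable if and only if $I$ is generated by a regular sequence and $I \subset (x_1^p,\ldots,x_n^p)$,}
\end{quote}
where $p$ is the characteristic of $k$ and the last ideal is read as zero if $p=0$. In the stable case we determine $\cL_X^k(A;k)$ for every connected $X$. For any other complete intersection we determine exactly which finite complexes behave like bouquets of spheres; the answer depends on their cup length.

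Without coefficients a second obstruction appears. Let $A$ be flat and of finite type over a Noetherian ring $R$. Theorem \ref{thm:connection} says that
\begin{quote}
\emph{the torus homology of $A$ splits if and only if $A$ is a local complete intersection over $R$ and $\Omega^1_{A/R}$ admits a connection.}
\end{quote}
It is enough to test $T^2$. If its Loday construction splits as an $A$-module, then so does, multiplicatively, that of every space whose suspension is a bouquet of spheres.

In characteristic zero it follows that \emph{stability is equivalent to smoothness} (Theorem \ref{thm:smooth}), which is the converse of the theorem of Dundas and Tenti. In characteristic $p$ this converse fails even for normal domains. A hypersurface $f=0$ is stable precisely when the ideal generated by $f$ and its partial derivatives is closed under differentiation (Theorem \ref{thm:hypersurface}). For instance the cone $x^{p+1}+y^{p+1}+z^{p+1}=0$ is stable. One algebraic case is left open: in characteristic $p$, in higher codimension and without coefficients, we do not know whether the splitting of torus homology implies stability for all spaces.

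In the last two sections we work over the sphere spectrum. We transfer the classification to iterated $\THH$ of $\F_p$-algebras. We then show that the connective spectra $ku$, $ko$ and $\tmf$ are \emph{not} stable, in contrast to $KU$ and $KO$: already the mod $p$ homology of their threefold iterated $\THH$ is too small. The cause is a singularity, namely that of the hypersurface $v_1=0$.

Several of our ideas have precedents. The use of Greenlees' spectral sequence to bound torus homology comes from \cite[\S 6]{lr}, and testing a relation of degree $m$ against $T^m$ comes from \cite{dt,hklrz}. Cup length plays a similar role in the rational splitting of mapping spaces by Kuribayashi and Yamaguchi \cite{ky}. That the obstruction to a connection behaves like a commutator is an insight of Kapranov \cite{kapranov}, and deducing a splitting from an abstract isomorphism goes back to Miyata \cite{miyata}. The one deep input from commutative algebra is a theorem of Avramov and Halperin \cite{ah}.

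\subsection{Conventions}
All spaces are pointed and \emph{connected}. We identify a ring with its Eilenberg--Mac\,Lane spectrum. Smash products are derived and tensor products of modules are not.

Following \cite{lr}, we call $R \ra A$ \emph{stable}, \emph{$A$-linearly stable} or \emph{multiplicatively stable} if $\Sigma X \simeq \Sigma Y$ implies that $\cL_X^R(A)$ and $\cL_Y^R(A)$ are equivalent as spectra, as $A$-modules or as augmented commutative $A$-algebras, respectively. For a map from $A$ to a field $k$ we call $(R,A,k)$ \emph{stable} if $\Sigma X \simeq \Sigma Y$ implies $\cL_X^R(A;k) \simeq \cL_Y^R(A;k)$ as $k$-modules. In \cite{lr} only an equivalence of spectra is required here, which is the same condition if $k$ is finite or $\Q$. In general spectra cannot tell $\mathbb{C}$ from $\mathbb{C}^2$, or $\Q[t]$ from $\Q[t]^2$, so the linear notions are the relevant ones for algebras.

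For an augmented commutative $C$-algebra $B$ we put $X \odot B = \cL_X^C(B;C)$. This is the tensor with $X$ in the pointed category of augmented commutative $C$-algebras, so it preserves homotopy colimits in both variables. Base change gives
\begin{equation} \label{eq:basechange}
\cL_X^R(A;C) \simeq X \odot (C \wedge_R A).
\end{equation}

\section{Cells, operations and Poincar\'e series}

Let $C$ be a commutative ring. The forgetful functor from simplicial commutative $C$-algebras to commutative $C$-algebra spectra preserves homotopy colimits \cite[\S 25.1.2]{sag}, so Loday constructions of discrete algebras can be calculated in the former category. We write $\Sym_C(M) = \bigvee_j \Sym^j_C(M)$ for the free simplicial commutative $C$-algebra on a connective $C$-module $M$. By adjunction, $X \odot \Sym_C(M) \simeq \Sym_C(X \wedge M)$.

For a simplicial commutative $C$-algebra $D$ and a $C$-linear map $u \colon M \ra D$ we put
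\[ D \mm u = D \wedge_{\Sym_C(M)} C. \]
If $M$ is a wedge of suspensions of $C$, then $u$ is a family of homotopy classes $u_\alpha$ and we write $D \mm (u_\alpha)$. Let $N$ be the cofiber of the $D$-linear map $D \wedge_C M \ra D$. Then $D \mm u$ is the free $D$-algebra on the pointed module $D \ra N$. This has two standard consequences.
\begin{enumerate}[(C1)]
\item The algebra $D \mm u$ does not change if we precompose with an automorphism of $D \wedge_C M$.
\item It is the homotopy colimit of $D \ra N \ra \Sym^2_D(N) \ra \cdots$, and the $j$th quotient of this filtration is $D \wedge_C \Sym_C^j(\Sigma M)$.
\end{enumerate}
The same holds for commutative ring spectra, with extended powers in place of $\Sym^j$.

Assume now that $H_*(X;C)$ is free. For a commutative $C$-algebra $B$ the inclusions of the points of $X$ assemble to a map $X_+ \wedge B \ra \cL_X^C(B)$. Thus $\gamma \in H_*(X;C)$ and $b \in \pi_*B$ have a product $\gamma \cdot b \in \pi_*\cL_X^C(B)$. For $b,b'$ of even degree and $\Delta\gamma = \sum \gamma' \otimes \gamma''$ we have the Cartan formula
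\begin{equation} \label{eq:cartan}
\gamma \cdot (bb') = \sum (\gamma' \cdot b)(\gamma'' \cdot b').
\end{equation}
If $B$ is augmented, we use the same notation for the image in $\pi_*(X \odot B)$. There the class of the basepoint acts as the augmentation.

The torus acts on $\cL^C_{T^m}(B)$. Its circle factors induce anticommuting derivations $\sigma_1,\ldots,\sigma_m$ of degree one and square zero on homotopy groups. For $U = \{a_1 < \cdots < a_j\}$ we put $\sigma_U = \sigma_{a_1}\cdots\sigma_{a_j}$. Then $\sigma_U b = \gamma_U \cdot b$, where the $\gamma_U$ form the standard basis of $H_*(T^m;C)$.

\begin{lemma} \label{lem:operations}
Let $Q$ be a discrete flat augmented $C$-algebra with augmentation ideal $\fb$, and let $\gamma \in \tilde H_*(X;C)$. The following hold for $X \odot Q$.
\begin{enumerate}
\item For $b_1,\ldots,b_j \in \fb$ we have $\gamma \cdot (b_1\cdots b_j) = \sum (\gamma^{(1)} \cdot b_1) \cdots (\gamma^{(j)} \cdot b_j)$, where $\sum \gamma^{(1)} \otimes \cdots \otimes \gamma^{(j)}$ is the image of $\gamma$ under the reduced diagonal $X \ra X^{\wedge j}$. In particular $\gamma$ annihilates $\fb^{|\gamma|+1}$.
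\item If $C$ is an $\F_p$-algebra, then $\gamma$ annihilates the ideal generated by the $p$th powers of the elements of $\fb$.
\item For $F_1,\ldots,F_r \in \fb$ we have $X \odot (Q \mm (F_i)) \simeq (X \odot Q) \mm (\gamma \cdot F_i)$, where $\gamma$ runs through a homogeneous basis of $\tilde H_*(X;C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is \eqref{eq:cartan}. By the same formula, (2) follows once $\gamma \cdot b^p = 0$ for $b \in \fb$. We may assume that $\gamma$ is represented by a simplicial cycle with coefficients in $\F_p$. Then $\gamma \cdot b^p$ is the image of $\gamma \cdot b$ under the Frobenius endomorphism of the simplicial ring $X \odot Q$. Frobenius is zero on $\pi_d$ for $d>0$, because the pointwise $p$th power of a pointed map from $S^d$ factors through the null-homotopic diagonal $S^d \ra (S^d)^{\wedge p}$.

For (3) write $Q \mm (F_i) = Q \wedge_{C[y_1,\ldots,y_r]} C$. The functor $X \odot (-)$ preserves this pushout, and $X \odot C[y_1,\ldots,y_r]$ is free on the classes $\gamma \cdot y_i$.
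\end{proof}

Let $k$ be a field. For a connective $k$-module $D$ with finite-dimensional homotopy groups we write $h(D)$ for the Poincar\'e series. We compare series coefficientwise, and $<$ means $\leq$ and $\neq$.

\begin{lemma} \label{lem:greenlees}
Let $D' \ra D$ be a map of connective commutative $k$-algebra spectra with $\pi_0D' = \pi_0D = k$, and put $D'' = D \wedge_{D'} k$. If $D'$ and $D''$ have finite-dimensional homotopy groups, then $h(D) \leq h(D')h(D'')$. If equality holds, then $\pi_*D' \ra \pi_*D$ is injective.
\end{lemma}

\begin{proof}
The filtration of $D$ by the modules $D \wedge_{D'} \tau_{\geq t}D'$ gives the spectral sequence
\[ E^2_{s,t} = \pi_sD'' \otimes_k \pi_tD' \Rightarrow \pi_{s+t}D \]
of \cite[Lemma 3.1]{greenlees}. Its edge map $E^2_{0,*} \ra \pi_*D$ is the given map. Equality of the series forces all differentials to vanish.
\end{proof}

Let $B$ be a connective augmented commutative $k$-algebra spectrum such that $S^1 \odot B = k \wedge_B k$ has finite-dimensional homotopy groups. Noetherian algebras are examples. Then $h_X(B) = h(X \odot B)$ is defined for every finite complex $X$. For a connected subcomplex $X' \subset X$ the lemma gives $h_X(B) \leq h_{X'}(B)\,h_{X/X'}(B)$. Attaching the cells of the torus one at a time, we get
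\begin{equation} \label{eq:bound}
h_{T^m}(B) \leq h_{W^m}(B).
\end{equation}

\section{The two-dimensional torus and complete intersections}

The pinch map of the circle makes $\pi_*(S^1 \odot B)$ a commutative Hopf algebra. Our first obstruction applies to ring spectra as well as to rings.

\begin{proposition} \label{prop:cocommutative}
If $h_{T^2}(B) = h_{W^2}(B)$, then $H = \pi_*(S^1 \odot B)$ is cocommutative.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:greenlees} to the cofiber sequence $S^1 \vee S^1 \ra T^2 \ra S^2$. It shows that
\[ H \otimes_k H = \pi_*((S^1 \vee S^1) \odot B) \ra \pi_*(T^2 \odot B) \]
is injective. Let $a$ and $b$ be the generators of $\pi_1(S^1 \vee S^1)$. The loops $ab$ and $ba$ induce the coproduct of $H$ and its opposite, and they become homotopic in $T^2$.
\end{proof}

Every connected space is a pointed homotopy colimit of circles. So a map of augmented $k$-algebras that induces an isomorphism on $\Tor(k,k)$ becomes an equivalence under $X \odot (-)$ for all $X$. In particular, we may localize or complete a Noetherian algebra at its augmentation ideal.

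For a Noetherian local ring $A$ with residue field $k$, the Yoneda algebra $\Ext_A^*(k,k)$ is the enveloping algebra of a graded Lie algebra $\pi^*(A)$. Avramov and Halperin prove that \emph{if $\pi^*(A)$ is nilpotent, then $A$ is a complete intersection} \cite[Theorem C]{ah}; see also \cite[\S 10.2]{avramov}.

\begin{theorem} \label{thm:ci}
Let $A$ be a Noetherian local $k$-algebra with residue field $k$. If $h_{T^2}(A) = h_{W^2}(A)$, then $A$ is a complete intersection.
\end{theorem}

\begin{proof}
On $S^1 \odot A = k \wedge_A k$ the pinch map induces
\[ k \wedge_A A \wedge_A k \ra k \wedge_A k \wedge_A k \simeq (k \wedge_A k) \wedge_k (k \wedge_A k), \]
which is dual to the composition product on $\Ext^*_A(k,k)$. By Proposition \ref{prop:cocommutative} this product is graded commutative. Hence all brackets in $\pi^*(A)$ vanish.
\end{proof}

\section{Coefficients in the residue field}

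In this section $A$ is a Noetherian local $k$-algebra with residue field $k$. We write its completion as $Q/I$, where $Q = k[[x_1,\ldots,x_n]]$ has maximal ideal $\fn$ and $I \subset \fn^2$. We put $\fn^{[p]} = (x_1^p,\ldots,x_n^p)$ if $k$ has characteristic $p>0$, and $\fn^{[p]} = 0$ if $k$ has characteristic zero.

\begin{definition}
The \emph{reduced order} of $A$ is
\[ \nu(A) = \sup\{\, j \mid I \subset \fn^j + \fn^{[p]} \,\} \in \{2,3,\ldots,\infty\}. \]
\end{definition}

Thus $\nu(A)$ is the least degree of a monomial outside $\fn^{[p]}$ that occurs in a generator of $I$. It is infinite if and only if $I \subset \fn^{[p]}$.

\begin{theorem} \label{thm:cuplength}
Assume that $I$ is generated by a regular sequence $f_1,\ldots,f_r$. Put $\nu = \nu(A)$ and $V = k^n \vee \Sigma k^r$.
\begin{enumerate}
\item If $\nu = \infty$, or if all $\nu$-fold products in $\tilde H^*(X;k)$ vanish, then $\cL_X^k(A;k) \simeq \Sym_k(X \wedge V)$ as augmented commutative $k$-algebras.
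\item If $X$ is finite and some $\nu$-fold product in $\tilde H^*(X;k)$ is non-zero, then $h_X(A) < h(\Sym_k(X \wedge V))$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $X \odot Q \simeq X \odot k[x_1,\ldots,x_n] \simeq \Sym_k(X \wedge k^n)$ and $Q/I \simeq Q \mm (f_i)$. By Lemma \ref{lem:operations},
\[ X \odot A \simeq \Sym_k(X \wedge k^n) \mm (\gamma \cdot f_i). \]
In case (1) the same lemma shows that every $\gamma \in \tilde H_*(X;k)$ annihilates $\fn^{[p]}$ and $\fn^\nu$. So all cells are attached trivially, which is the claim.

In case (2) choose $\gamma$ whose image $\delta \in \tilde H_*(X;k)^{\otimes \nu}$ under the reduced diagonal is non-zero. Choose a monomial $x^a \notin \fn^{[p]}$ of degree $\nu$ that occurs in some $f_i$. The order of the group $\Sigma_a = \Sigma_{a_1} \times \cdots \times \Sigma_{a_n}$ is invertible in $k$.

The algebra $X \odot k[x_1,\ldots,x_n]$ is graded by the exponents of the variables. The homotopy of its summand of weight $a$ is the module of $\Sigma_a$-coinvariants of $\tilde H_*(X;k)^{\otimes \nu}$. The component of $\gamma \cdot f_i$ in this summand is a non-zero multiple of the class of $\delta$. As $\delta$ is invariant under $\Sigma_a$, that class is not zero. Hence $\gamma \cdot f_i$ is a non-zero element of the kernel of $\pi_*(X \odot Q) \ra \pi_*(X \odot A)$. Finally
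\[ (X \odot A) \wedge_{X \odot Q} k \simeq X \odot (k \mm (0,\ldots,0)) \simeq \Sym_k(X \wedge \Sigma k^r), \]
so Lemma \ref{lem:greenlees} gives the strict inequality.
\end{proof}

Recall from \cite{lr} that $k \ra A \ra k$ \emph{decomposes products} if $\cL^k_{X \times Y}(A;k) \simeq \cL^k_{X \vee Y \vee X \wedge Y}(A;k)$ for all $X$ and $Y$. Again we ask for $k$-linear equivalences.

\begin{theorem} \label{thm:residue}
The following are equivalent.
\begin{enumerate}[(a)]
\item $(k,A,k)$ is stable.
\item $k \ra A \ra k$ decomposes products.
\item $h_{T^m}(A) = h_{W^m}(A)$ for all $m$.
\item $I$ is generated by a regular sequence and $I \subset \fn^{[p]}$.
\item For some $r$ and all $X$ there is an equivalence of augmented commutative $k$-algebras
\[ \cL_X^k(A;k) \simeq \Sym_k(X \wedge (k^n \vee \Sigma k^r)). \]
\end{enumerate}
In characteristic zero these conditions say that $A$ is regular.
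\end{theorem}

\begin{proof}
The splitting of $\Sigma(X \times Y)$ shows that (a) implies (b). Given (b), we have $h_{T^m} = h_{S^1}h_{T^{m-1}}h_{\Sigma T^{m-1}}$, and (c) follows by induction because $\Sigma T^{m-1} \simeq \Sigma W^{m-1}$.

Assume (c). By Theorem \ref{thm:ci} the ideal $I$ is generated by a regular sequence. Suppose that $m = \nu(A)$ is finite. Part (1) of Theorem \ref{thm:cuplength} applies to $W^m$ and part (2) applies to $T^m$. These spaces have the same homology, so $h_{T^m}(A) < h_{W^m}(A)$, a contradiction. This proves (d).

Theorem \ref{thm:cuplength} shows that (d) implies (e). The right-hand side in (e) depends only on $\tilde H_*(X;k)$, so (e) implies (a).
\end{proof}

\begin{remark}
The Dold--Thom theorem gives $\pi_*\Sym_k(\Sigma^dk) \cong H_*(K(\Z,d);k)$ for $d \geq 1$. So if $A$ is stable and $X$ has finite reduced Betti numbers $b_d$ over $k$, then
\[ \pi_*\cL_X^k(A;k) \cong \bigotimes_{d \geq 1} H_*(K(\Z,d);k)^{\otimes (nb_d + rb_{d-1})}. \]
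\end{remark}

\begin{examples} \label{ex:residue}
By \eqref{eq:basechange}, the theorem decides the stability of $(R,A,k)$ whenever $A$ is flat and of finite type over $R$: apply it to the localization of $k \otimes_R A$ at the augmentation ideal.
\begin{itemize}
\item For $d \geq 2$ the triple $(\F_p,\F_p[t]/t^d,\F_p)$ is stable if and only if $d \geq p$. For $d<p$ the first torus that fails to split is $T^d$.
\item Let $\mathcal{O}$ be the ring of integers in a number field, and let $\mathfrak{p}$ be a prime over $p$ of ramification index $e$. Then $(\Z,\mathcal{O},\mathcal{O}/\mathfrak{p})$ is stable if and only if $e=1$ or $e \geq p$.
\item If $A$ is not a complete intersection, then $T^2$ fails to split in every characteristic, however high the order of the equations is.
\end{itemize}
\end{examples}

\section{Torus homology and connections}

Let $R$ be a Noetherian ring and let $A$ be a flat $R$-algebra of finite type. We abbreviate $\cL_X^R(A)$ by $\cL_X$, we put $\Omega = \Omega^1_{A/R}$, and we write $L$ for the Andr\'e--Quillen cotangent complex of $A$ over $R$. A \emph{connection} on $\Omega$ is an $R$-linear map $\nabla \colon \Omega \ra \Omega \otimes_A \Omega$ with $\nabla(a\omega) = da \otimes \omega + a\nabla\omega$. We impose no condition on its torsion or curvature.

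We call $A$ a \emph{local complete intersection} over $R$ if the local rings of its fibers are complete intersections. Equivalently, $A$ is Zariski locally of the form
\begin{equation} \label{eq:presentation}
A \simeq Q \mm (f_1,\ldots,f_r), \qquad Q = R[x_1,\ldots,x_n];
\end{equation}
see \cite[Algebra, Syntomic morphisms]{stacks}. Then $L$ is perfect, being locally the cofiber of the Jacobian matrix $A^r \ra A^n$.

\begin{theorem} \label{thm:connection}
The following are equivalent.
\begin{enumerate}[(a)]
\item $\cL_{T^2} \simeq \cL_{S^1 \vee S^1 \vee S^2}$ as $A$-modules.
\item $A$ is a local complete intersection over $R$ and $\Omega$ admits a connection.
\item Whenever $Y$ is a bouquet of spheres and $\Sigma X \simeq \Sigma Y$, there are equivalences of augmented commutative $A$-algebras
\[ \cL_X \simeq \Sym_A(X \wedge L) \simeq \cL_Y. \]
\end{enumerate}
\end{theorem}

We need two lemmas. In them all spaces are assumed to have free homology over $R$. Let $I_X$ be the fiber of the augmentation $\cL_X \ra A$; it has no homotopy in degree zero. The derived indecomposables of $A \otimes_R A \ra A$ are $L$, and taking indecomposables preserves homotopy colimits. So the indecomposables of $\cL_X = X \odot (A \otimes_R A)$ are $X \wedge L$, and there is a natural map $q_X \colon I_X \ra X \wedge L$.

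\begin{definition}
The space $X$ is \emph{free for $A$} if $q_X$ has an $A$-linear section up to homotopy.
\end{definition}

\begin{lemma} \label{lem:free}
\begin{enumerate}
\item[]
\item $X$ is free for $A$ if and only if $\cL_X \simeq \Sym_A(X \wedge L)$ as augmented simplicial commutative $A$-algebras.
\item If $\tilde H_*(X;R)$ is spanned by the images of maps from spaces that are free for $A$, then $X$ is free for $A$.
\item If $X \ra X'$ is split injective on $R$-homology and $X'$ is free for $A$, then so is $X$.
\item If $L$ is perfect, then being free for $A$ is a Zariski local condition on $\Spec A$.
\end{enumerate}
\end{lemma}

\begin{proof}
A map of augmented simplicial commutative $A$-algebras with $\pi_0 = A$ is an equivalence if it induces an equivalence on indecomposables, because its relative cotangent complex then vanishes \cite[\S 25.3.6]{sag}. So a section of $q_X$ extends to an equivalence $\Sym_A(X \wedge L) \ra \cL_X$. The converse in (1) is clear. For (3), choose a retraction of $X \wedge R \ra X' \wedge R$. The composite
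\[ \cL_X \ra \cL_{X'} \simeq \Sym_A(X' \wedge L) \ra \Sym_A(X \wedge L) \]
induces the identity on indecomposables.

A class $\gamma \in \tilde H_d(X;R)$ defines a map $\Sigma^dL \ra X \wedge L$. The classes for which this map lifts to $I_X$ form a submodule, which is natural in $X$. The space $X$ is free for $A$ if and only if all classes lift. This proves (2). The obstruction to lifting $\gamma$ is an element of the $A$-module of homotopy classes of maps from $\Sigma^dL$ to the cofiber of $q_X$. For connected $X$ the Loday construction commutes with localization. If $L$ is perfect, then so does this module, which proves (4).
\end{proof}

Now assume \eqref{eq:presentation}. Put $\epsilon_j = 1 \otimes x_j - x_j \otimes 1$ and $F_i = f_i(x+\epsilon)$, so that $A \otimes_R Q = A[\epsilon_1,\ldots,\epsilon_n]$ and $A \otimes_R A \simeq A[\epsilon_1,\ldots,\epsilon_n] \mm (F_i)$. Lemma \ref{lem:operations} gives
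\[ \cL_X \simeq \cP_X \mm (\gamma \cdot F_i), \qquad \cP_X = X \odot A[\epsilon_1,\ldots,\epsilon_n] = \cL_X^R(Q;A). \]
Here $\gamma$ runs through a basis of $\tilde H_*(X;R)$. The algebra $\cP_X$ is free on the classes $\gamma \cdot \epsilon_j$. These classes and the $\gamma \cdot F_i$ are the images of $\gamma \cdot x_j$ and $\gamma \cdot f_i$ in $\pi_*\cL_X^R(Q)$.

\begin{lemma} \label{lem:linearize}
Suppose that there are classes $e_{\gamma,j} \in \pi_{|\gamma|}\cP_X$ such that
\begin{enumerate}
\item $e_{\gamma,j} \equiv \gamma \cdot \epsilon_j$ modulo sums of products of classes of positive degree, and
\item $\sum_j (\partial_jf_i)\, e_{\gamma,j} \equiv \gamma \cdot F_i$ modulo the ideal generated by the $\gamma' \cdot F_{i'}$ with $|\gamma'| < |\gamma|$.
\end{enumerate}
Then $X$ is free for $A$.
\end{lemma}

\begin{proof}
By (1) the $e_{\gamma,j}$ are again free generators of $\cP_X$. By (2) the families $g_{\gamma,i} = \sum_j (\partial_jf_i)\, e_{\gamma,j}$ and $\gamma \cdot F_i$ differ by a unitriangular matrix over $\pi_*\cP_X$. So $\cL_X \simeq \cP_X \mm (g_{\gamma,i})$ by (C1). The new equations are linear in the new generators, with the Jacobian matrix as coefficients. Hence this algebra is $\Sym_A(X \wedge L)$.
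\end{proof}

The reduced diagonal of a bouquet of spheres is null, so for such a space $e_{\gamma,j} = \gamma \cdot \epsilon_j$ satisfies the hypotheses. Therefore bouquets of spheres are free for every local complete intersection.

We also record what a connection means in coordinates. Let $A = Q/(f_i)$, where $\Omega^1_{Q/R}$ is free on $dx_1,\ldots,dx_n$. Write $\nabla dx_j = \sum_{l,s}\Gamma_j^{ls}\,dx_l \otimes dx_s$ with $\Gamma_j^{ls} \in Q$. The equation $\nabla(df_i) = 0$ says that
\begin{equation} \label{eq:christoffel}
\Theta_i = \sum_{l,s}\Bigl(\partial_l\partial_sf_i + \sum_j \Gamma_j^{ls}\,\partial_jf_i\Bigr)\,dx_l \otimes dx_s
\end{equation}
lies in the $Q$-span of the tensors $f_{i'}\,dx_l \otimes dx_s$, $df_{i'} \otimes dx_s$ and $dx_l \otimes df_{i'}$.

\begin{proof}[Proof of Theorem \ref{thm:connection}]
Clearly (c) implies (a).

\emph{(a) implies (b).} Let $\fm$ be a maximal ideal of $A$ and put $K = A/\fm$. Smashing with $K$ over $A$ gives $h_{T^2}(K \otimes_R A) = h_{W^2}(K \otimes_R A)$. By Theorem \ref{thm:ci}, $K \otimes_R A$ is a complete intersection at its augmentation ideal. This property descends along field extensions, so $A$ is a local complete intersection over $R$.

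In particular $\cL_{S^1} \simeq \Sym_A(\Sigma L)$, and hence $\cL_{T^2} \simeq \cL_{S^1 \vee S^1} \mm u$, where $u \colon \Sigma L \ra \cL_{S^1 \vee S^1}$ comes from the attaching map of the $2$-cell. By (C2), $\cL_{T^2}$ has an increasing filtration that starts with $\cL_{S^1 \vee S^1}$ and has associated graded
\[ \cL_{S^1 \vee S^1} \wedge_A \Sym_A(\Sigma^2L) \simeq \cL_{S^1 \vee S^1 \vee S^2}. \]
Its homotopy groups are finitely generated $A$-modules. Smash this filtration with an $A$-module $N$ of finite length. By (a), the first page of the resulting spectral sequence and its abutment have the same finite length in each degree. So the spectral sequence collapses, and
\[ \pi_*(\cL_{S^1 \vee S^1} \wedge_A N) \ra \pi_*(\cL_{T^2} \wedge_A N) \]
is injective. The source contains $\pi_2(I_{S^1} \wedge_A I_{S^1} \wedge_A N) = \Omega \otimes_A \Omega \otimes_A N$ as a direct summand.

Let $\iota_1,\iota_2 \colon \Omega = \pi_1\cL_{S^1} \ra \pi_1\cL_{T^2}$ be induced by the two circles, and consider
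\[ \mu \colon \Omega \otimes_A \Omega \ra \pi_2\cL_{T^2}, \qquad \mu(\omega \otimes \omega') = \iota_1\omega \cdot \iota_2\omega'. \]
We have shown that $\mu \otimes N$ is injective for every $N$ of finite length. By Krull's intersection theorem it is injective for every finitely generated $N$. So $\mu$ is a pure monomorphism with finitely presented cokernel, and it has an $A$-linear retraction $\rho$ \cite[Theorem 7.14]{matsumura}. Put $\nabla = \rho \circ \sigma_1 \circ \iota_2$. As $\sigma_1$ is a derivation with $\sigma_1a = \iota_1(da)$, we get
\[ \nabla(a\omega) = \rho(\iota_1(da) \cdot \iota_2\omega + a\,\sigma_1\iota_2\omega) = da \otimes \omega + a\nabla\omega. \]

\emph{(b) implies (c).} We first show that $T^m$ is free for $A$. Connections localize, so by Lemma \ref{lem:free} we may assume \eqref{eq:presentation}. We work in $\pi_*\cL^R_{T^m}(Q)$ and define iterated covariant derivatives. Put $e_{\{a\},j} = \sigma_ax_j$. For $U = \{a\} \cup U'$ with $a < \min U'$ put
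\[ e_{U,j} = \sigma_ae_{U',j} - \sum_{l,s}\Gamma_j^{ls}\,\sigma_ax_l \cdot e_{U',s}. \]
By induction, $e_{U,j} \equiv \sigma_Ux_j$ modulo sums of products of classes of positive degree.

Put $g_{U,i} = \sum_j (\partial_jf_i)\,e_{U,j}$. Let $\fa_t$ be the ideal generated by the $\sigma_{U''}f_{i'}$ with $0 \leq |U''| < t$, so that $\sigma_a\fa_t \subset \fa_{t+1}$. We claim that
\begin{equation} \label{eq:induction}
g_{U,i} \equiv \sigma_Uf_i \pmod{\fa_{|U|}}.
\end{equation}
For $|U|=1$ this is the chain rule. For $|U| \geq 2$ the Leibniz rule gives
\[ g_{U,i} = \sigma_ag_{U',i} - \sum_{l,s}\Bigl(\partial_l\partial_sf_i + \sum_j\Gamma_j^{ls}\,\partial_jf_i\Bigr)\,\sigma_ax_l \cdot e_{U',s}. \]
By induction the first term is $\sigma_Uf_i$ modulo $\fa_{|U|}$. The sum is the image of the tensor $\Theta_i$ of \eqref{eq:christoffel} under the $Q$-linear map $dx_l \otimes dx_s \mapsto \sigma_ax_l \cdot e_{U',s}$. It therefore lies in the ideal generated by the $f_{i'}$, the $\sigma_af_{i'}$ and the $g_{U',i'}$, and all of these belong to $\fa_{|U|}$. This proves \eqref{eq:induction}. The $f_i$ map to zero in $\pi_*\cP_{T^m}$, so Lemma \ref{lem:linearize} applies and $T^m$ is free for $A$.

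Now let $\Sigma X \simeq \Sigma Y$ with $Y$ a bouquet of spheres. By the Bott--Samelson theorem, $H_*(\Omega\Sigma Y;R)$ is the tensor algebra on $\tilde H_*(Y;R)$. It is thus spanned by images of fundamental classes of products of spheres. Each product of spheres receives a map of degree one from a torus. By Lemma \ref{lem:free}(2), $\Omega\Sigma Y$ is free for $A$. The map $X \ra \Omega\Sigma X \simeq \Omega\Sigma Y$ is split injective on homology, so $X$ is free for $A$ by Lemma \ref{lem:free}(3). Finally $X \wedge L \simeq Y \wedge L$.
\end{proof}

\begin{example}
For $A = \Z[t]/(f)$ with $f$ monic, \eqref{eq:christoffel} shows that a connection exists if and only if $f'' \in (f,f')$. Thus, over $\Z$, the torus homology of $\Z[i]$ splits in all dimensions, and that of $\Z[\sqrt2]$ does not split in dimension two.
\end{example}

\section{Smooth algebras and hypersurfaces}

If $R$ contains a field, then all spaces have free $R$-homology. If all of them are free for $A$, then $\cL_X$ depends only on $\tilde H_*(X;R)$, and $R \ra A$ is multiplicatively stable.

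\begin{theorem} \label{thm:smooth}
Let $R$ be a Noetherian $\Q$-algebra and let $A$ be flat and of finite type over $R$. The following are equivalent.
\begin{enumerate}[(a)]
\item $R \ra A$ is multiplicatively stable.
\item $R \ra A$ is $A$-linearly stable.
\item $\cL^R_{T^2}(A) \simeq \cL^R_{S^1 \vee S^1 \vee S^2}(A)$ as $A$-modules.
\item $A$ is smooth over $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b) and (b) implies (c). If (c) holds, then $\Omega$ has a connection by Theorem \ref{thm:connection}, and this passes to the geometric fibers. As $A$ is flat, it suffices to prove (d) when $R$ is an algebraically closed field.

Write the local ring of $A$ at a closed point as $Q/(f_i)$. Here $Q$ is a local ring of a smooth variety, with maximal ideal $\fn = (x_1,\ldots,x_n)$, and $f_i \in \fn^2$. Let $J \subset \fn$ be generated by the $f_i$ and the $\partial_jf_i$. By \eqref{eq:christoffel}, $J$ is closed under all $\partial_j$. In characteristic zero every non-zero element of $Q$ has an iterated derivative that is a unit. Hence $J=0$, and the local ring is regular.

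That smooth algebras are stable is due to Dundas and Tenti. For the multiplicative statement, note that $L \simeq \Omega$ is projective. The map $q_X$ is surjective on homotopy groups because it sends $\gamma \cdot a$ to $\gamma \otimes da$. So it has a section, and every $X$ is free for $A$.
\end{proof}

\begin{example}
Let $\Pi$ be a finitely generated commutative pointed monoid. By base change, the spherical monoid ring of $\Pi$ can only be multiplicatively stable if the reduced monoid algebra $\Q[\Pi]$ is smooth. This contains the instability of $S[t]/t^d$ for $d \geq 2$ shown in \cite{lr}.
\end{example}

In positive characteristic an ideal can be closed under differentiation without being trivial.

\begin{theorem} \label{thm:hypersurface}
Let $k$ be a field of characteristic $p$ and let $A = k[x_1,\ldots,x_n]/(f)$ with $f$ non-constant. The following are equivalent.
\begin{enumerate}[(a)]
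\item $k \ra A$ is multiplicatively stable.
\item $k \ra A$ is $A$-linearly stable.
\item $\cL^k_{T^2}(A) \simeq \cL^k_{S^1 \vee S^1 \vee S^2}(A)$ as $A$-modules.
\item The ideal $J = (f,\partial_1f,\ldots,\partial_nf)$ contains all second partial derivatives of $f$.
\end{enumerate}
If they hold, then $\cL_X^k(A) \simeq \Sym_A(X \wedge L)$ for all $X$.
\end{theorem}

\begin{proof}
Condition (c) implies (d) by Theorem \ref{thm:connection} and \eqref{eq:christoffel}. It remains to show that (d) makes every $X$ free for $A$.

By (d) the ideal $J$ is closed under differentiation. So for every multi-index $a$ with $|a| \geq 2$ there are $\lambda_{a,j} \in A$ with $\partial^af = \sum_j\lambda_{a,j}\,\partial_jf$ in $A$. Put
\[ e_j = \epsilon_j + \sum_a \lambda_{a,j}\frac{\epsilon^a}{a!}, \]
where the sum runs over those $a$ with $|a| \geq 2$ whose entries are all smaller than $p$. Taylor's formula gives
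\[ F = f(x+\epsilon) \equiv \sum_j (\partial_jf)\,e_j \pmod{(\epsilon_1^p,\ldots,\epsilon_n^p)}. \]
By Lemma \ref{lem:operations}, the classes $e_{\gamma,j} = \gamma \cdot e_j$ satisfy the hypotheses of Lemma \ref{lem:linearize}.
\end{proof}

The same argument gives stable singularities of every codimension.

\begin{proposition}
Let $k$ be a field of characteristic $p$. Let $A = k[x_1,\ldots,x_n]/(f_1,\ldots,f_r)$ be defined by a regular sequence of the form
\[ f_i = g_{i0} + \sum_j g_{ij}\,x_j, \qquad g_{ij} \in k[x_1^p,\ldots,x_n^p]. \]
Then $k \ra A$ is multiplicatively stable.
\end{proposition}

\begin{proof}
We have $F_i \equiv \sum_j g_{ij}\epsilon_j$ modulo $(\epsilon_1^p,\ldots,\epsilon_n^p)$, and $g_{ij} = \partial_jf_i$. So Lemma \ref{lem:linearize} applies with $e_{\gamma,j} = \gamma \cdot \epsilon_j$.
\end{proof}

\begin{examples}
\begin{itemize}
\item[]
\item The algebra $\F_p[t]/t^d$ is multiplicatively stable over $\F_p$ if and only if $d \equiv 0$ or $1 \pmod p$. Comparing with Examples \ref{ex:residue}, we see that $\F_3[t]/t^5$ is stable with coefficients in $\F_3$ but is not linearly stable.
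\item The cone $\F_p[x,y,z]/(x^{p+1}+y^{p+1}+z^{p+1})$ and the $E_8$-singularity $\F_2[x,y,z]/(z^2+x^3+y^5)$ are multiplicatively stable. They are normal and singular, so they are neither smooth nor Hopf algebras.
\end{itemize}
\end{examples}

\begin{remark}
In characteristic $p$ and higher codimension, Theorem \ref{thm:connection} shows that a connection is necessary for linear stability, and that it suffices for all spaces whose suspension is a bouquet of spheres. We do not know whether it suffices for spaces such as $\mathbb{C}P^p \times \mathbb{C}P^p$.
\end{remark}

\section{Working over the sphere spectrum}

\begin{theorem} \label{thm:sphere}
Let $A$ be a Noetherian local $\F_p$-algebra with residue field $\F_p$.
\begin{enumerate}
\item If $A$ violates condition (d) of Theorem \ref{thm:residue}, then $\cL^S_{T^m}(A;\F_p)$ and $\cL^S_{W^m}(A;\F_p)$ have different homotopy groups for some $m$. In particular $(S,A,\F_p)$ is not stable.
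\item If $A$ satisfies that condition, then for all $X$
\[ \cL_X^S(A;\F_p) \simeq \cL_X^S(\F_p) \wedge_{\F_p} \Sym_{\F_p}(X \wedge (\F_p^n \vee \Sigma\F_p^r)). \]
\end{enumerate}
\end{theorem}

\begin{proof}
Write $k = \F_p$, $B' = k \wedge k$ and $B = k \wedge A$. Then $B' \ra B \ra A$ is a cofiber sequence of augmented commutative $k$-algebras, and the first map has a retraction.

(1) For every augmented $k$-algebra $D$ the fiber sequence $\Map(A,D) \ra \Map(B,D) \ra \Map(B',D)$ has a natural section. After looping it is therefore naturally a product. By the Yoneda lemma,
\[ S^1 \odot B \simeq (S^1 \odot B') \wedge_k (S^1 \odot A). \]
It follows that $h_{W^m}(B) = h_{W^m}(B')\,h_{W^m}(A)$. By Theorem \ref{thm:residue} and \eqref{eq:bound} there is an $m$ with $h_{T^m}(A) < h_{W^m}(A)$. Lemma \ref{lem:greenlees} and \eqref{eq:bound} now give
\[ h_{T^m}(B) \leq h_{T^m}(B')\,h_{T^m}(A) < h_{W^m}(B')\,h_{W^m}(A) = h_{W^m}(B). \]

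(2) Consider $\cF(D) = \cL_X^S(D;k)$ as a functor from augmented $k$-algebras to $\cF(k)$-algebras. It preserves homotopy colimits. As $\cF(D) \wedge_{\cF(k)} k \simeq X \odot D$, it is insensitive to completion. If $D = k \wedge E$ for an augmented commutative $S$-algebra $E$, then
\begin{equation} \label{eq:spherical}
\cF(D) \simeq \cF(k) \wedge_k (X \odot D),
\end{equation}
naturally in $E$.

We may assume $A = Q/(f_1,\ldots,f_r)$ with $f_i = \sum_j g_{ij}x_j^p$ and $g_{ij} \in Q$. Consider the maps $k[z_1,\ldots,z_n] \ra k[x_1,\ldots,x_n]$ given by $z_j \mapsto x_j^p$ and by $z_j \mapsto 0$. Both are defined over $S$, by maps of pointed monoids. They become homotopic under $X \odot (-)$, because the source becomes free and $\gamma \cdot x_j^p = 0$. By \eqref{eq:spherical} they become homotopic under $\cF$. Hence the same is true for the two $Q$-algebra maps $Q[z_1,\ldots,z_n] \ra Q$ given by these formulas.

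Precompose with $k[y_1,\ldots,y_r] \ra Q[z_1,\ldots,z_n]$, $y_i \mapsto \sum_j g_{ij}z_j$. We see that the maps $y_i \mapsto f_i$ and $y_i \mapsto 0$ become homotopic under $\cF$. Taking pushouts, we get $\cF(A) \simeq \cF(D)$ for $D = k[x_1,\ldots,x_n] \mm (0,\ldots,0)$. This algebra is defined over $S$, so \eqref{eq:spherical} finishes the proof.
\end{proof}

Zha proves that $\pi_*\cL^S_{T^m}(\F_p) \cong \pi_*\cL^S_{W^m}(\F_p)$ for odd $p$ and all $m$ \cite[Theorem 1.1]{zha}. This yields:

\begin{corollary}
Let $p$ be odd and let $A$ be as in Theorem \ref{thm:sphere}. Then $\pi_*\cL^S_{T^m}(A;\F_p) \cong \pi_*\cL^S_{W^m}(A;\F_p)$ for all $m$ if and only if $A$ is a complete intersection with $I \subset \fn^{[p]}$.
\end{corollary}

\section{Connective K-theory and topological modular forms}

For ring spectra of finite type we can disprove even the weakest form of stability. The obstruction is again a Hessian. A third circle takes over the role of the coefficient module.

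\begin{theorem} \label{thm:chromatic}
Let $A$ be a commutative ring spectrum and let $p$ be an odd prime. Assume that $\pi_*A_{(p)} = \Z_{(p)}[x_1,\ldots,x_n]$, with generators of positive even degrees $d_j$ such that $\sum_j(d_j+1) \leq 2p-4$. Assume also that $v_1$ is non-zero in $\pi_{2p-2}(A)/p$. Then, for $N = 2p + \sum_j(d_j+1)$,
\[ \dim H_N(\cL^S_{T^3}(A);\F_p) < \dim H_N(\cL^S_{W^3}(A);\F_p). \]
\end{theorem}

\begin{proof}
Put $k = \F_p$ and $B = k \wedge A$, so that $H_*(\cL_X^S(A);k) = \pi_*\cL_X^k(B)$. Let $f \in k[x_1,\ldots,x_n]$ be the reduction of $v_1$. We have $A_*BP = A_{(p)*}[t_1,t_2,\ldots]$ and $k = BP/(p,v_1,v_2,\ldots)$. Since $(p,v_1)$ is a regular sequence in $A_*BP$,
\[ \pi_*B \cong k[x_1,\ldots,x_n,t_1]/(f) \quad \text{in degrees less than } 2p^2-2. \]

\emph{A model in a range.} Let $\bP$ be the free commutative $k$-algebra spectrum functor. If $M$ is concentrated in degrees at least $2$, then $\pi_*\bP(M)$ is the free graded commutative algebra on $\pi_*M$ in degrees at most $4p-4$. Indeed, the first further generator is $\beta Q^2$ of a class of degree $2$, which has degree $4p-3$ \cite[Theorem IX.2.1]{bmms}.

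Let $V$ be spanned by $x_1,\ldots,x_n,t_1$. In the filtration (C2) of $\bP(V) \mm f$, the quotients with $j \geq 2$ start in degree $4p-2$ or higher. So a null-homotopy of $f$ in $B$ gives a map $\bP(V) \mm f \ra B$ that is an isomorphism on homotopy groups in degrees at most $4p-4$. Loday constructions preserve this property, because truncation of connective algebras preserves homotopy colimits. Moreover
\[ \cL_X^k(\bP(V) \mm f) \simeq \bP(X_+ \wedge V) \mm (\gamma \cdot f), \]
where now $\gamma$ runs through a basis of the unreduced homology of $X$.

For both $X = T^3$ and $X = W^3$ such a basis is indexed by the subsets $U \subset \{1,2,3\}$. Let $\cS$ be the free graded commutative algebra on $H_*(X;k) \otimes V$, and write $x_{U,j} = \gamma_U \cdot x_j$. Consider the $\cS$-linear map
\[ \phi_X \colon \bigoplus_U \cS\,y_U \ra \cS, \qquad y_U \mapsto \gamma_U \cdot f, \qquad |y_U| = 2p-2+|U|. \]
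As $N \leq 4p-4$, the filtration (C2) shows that
\begin{equation} \label{eq:count}
\dim\pi_N\cL_X^k(B) = \dim(\operatorname{coker}\phi_X)_N + \dim(\ker\phi_X)_{N-1}.
\end{equation}

\emph{Comparing ranks.} Give a generator of $\cS$, or a symbol $y_U$, weight one if its index $U$ is non-empty and weight zero otherwise. By the Cartan formula, $\phi_0 = \phi_{W^3}$ is given by $y_\varnothing \mapsto f$ and $y_U \mapsto \sum_j(\partial_jf)\,x_{U,j}$ for $U \neq \varnothing$. It preserves weight, and $\phi_{T^3}$ is $\phi_0$ plus terms that raise weight. In each degree, the span of the lowest-weight components of the elements of $\operatorname{im}\phi_{T^3}$ has the same dimension as $\operatorname{im}\phi_{T^3}$, and it contains $\operatorname{im}\phi_0$. By \eqref{eq:count} it suffices to find an element of $\operatorname{im}\phi_{T^3}$ of degree $N$ that is homogeneous for the weight and does not lie in $\operatorname{im}\phi_0$.

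Let $\omega = x_{3,1} \cdots x_{3,n}$ be the product of the odd classes $x_{3,j} = \sigma_3x_j$. Let $\omega_j$ be this product with the $j$th factor omitted, signed so that $\omega_j\,x_{3,l} = \delta_{jl}\,\omega$. Put
\[ z = \omega\,y_{12} - \sum_j x_{12,j}\,\omega_j\,y_3. \]
We have $\sigma_3f = \sum_j(\partial_jf)\,x_{3,j}$ and $\sigma_1\sigma_2f = \sum_j(\partial_jf)\,x_{12,j} + \sum_{j,l}(\partial_j\partial_lf)\,x_{1,j}x_{2,l}$. Hence
\[ \phi_{T^3}(z) = \omega\sum_{j,l}(\partial_j\partial_lf)\,x_{1,j}\,x_{2,l}, \]
which has degree $N$ and weight $n+2$.

The image of $\phi_0$ lies in $J\cS$, where $J = (f,\partial_1f,\ldots,\partial_nf)$. The monomials $\omega\,x_{1,j}x_{2,l}$ are part of a basis of $\cS$ over $k[x_1,\ldots,x_n]$. So if $\phi_{T^3}(z)$ were in $\operatorname{im}\phi_0$, then $J$ would be closed under differentiation. But $f \neq 0$ has polynomial degree less than $p$, so one of its iterated derivatives is a unit. On the other hand $J$ is a proper ideal, because $d_j < 2p-2$ means that $f$ has no linear terms. This contradiction completes the proof.
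\end{proof}

\begin{corollary}
The commutative ring spectra $ku$, $ko$ and $\tmf$ are not stable. The same holds for $ku_{(p)}$ and $ko_{(p)}$ if $p \geq 5$, and for $\tmf_{(p)}$ if $p \geq 13$.
\end{corollary}

\begin{proof}
At these primes the homotopy rings are $\Z_{(p)}[u]$, $\Z_{(p)}[u^2]$ and $\Z_{(p)}[c_4,c_6]$. The sums $\sum_j(d_j+1)$ are $3$, $5$ and $22$. Up to a unit, $v_1$ reduces to $u^{p-1}$ in the first two cases and to the Hasse invariant in the third, so it is non-zero.
\end{proof}

\begin{remark}
Thus the iterated topological Hochschild homology of these spectra cannot be assembled from their higher order topological Hochschild homology by the formula that holds for $KU$ and $KO$. The argument needs $v_1$ to be decomposable. It says nothing about the Adams summand, where $v_1$ is a generator.
\end{remark}

\end{document}
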